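\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\calO}{\mathcal O}
\newcommand{\calA}{\mathcal A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fP}{\mathfrak P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\tors}{tors}
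\DeclareMathOperator{\val}{val}

\begin{document}

\title[Torsion on quaternionic surfaces in odd degree]{Torsion points on abelian surfaces with quaternionic multiplication over number fields of odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the finite groups that occur as $A(F)_{\tors}$, where $F$ is a number field of odd degree and $A/F$ is an abelian surface whose geometric endomorphism ring is a maximal order in a non-split quaternion algebra. For arbitrary orders, the same classification holds up to finitely many $2$-groups. Over $\Q$, we decide six of the seven groups left open by Laga, Schembri, Shnidman and Voight.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
An abelian surface $A$ over a field $F$ is a \textsf{PQM surface} if $\End(A_{\bar F})$ is an order in a non-split quaternion algebra over $\Q$. It is an \textsf{$\calO$-PQM surface} if that order is a maximal order $\calO$. Laga, Schembri, Shnidman and Voight \cite{LSSV} proved an analogue of Mazur's theorem for $\calO$-PQM surfaces over $\Q$: the group $A(\Q)_{\tors}$ is killed by $12$ and has order at most $18$. More precisely, it is one of fourteen groups, seven of which were known to occur.

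Their proof is tied to $\Q$ by its use of tables of modular forms and of abelian surfaces over small finite fields. Over larger fields one has the local bounds of Clark and Xarles \cite{CX}, but these grow with the degree. We show that a complete classification is nevertheless possible over all number fields of odd degree at once.

\subsection{Results}
In all of our statements the quaternion algebra is allowed to vary.

\begin{thm}\label{thm:main}
A finite abelian group is isomorphic to $A(F)_{\tors}$ for some number field $F$ of odd degree and some $\calO$-$\mathrm{PQM}$ surface $A/F$ if and only if it has the form
\begin{equation}\label{eq:family}
(\Z/2\Z)^r\times\Z/\ell^a\Z\times\Z/\ell^b\Z,\qquad 0\le r\le2,\quad a\ge b\ge0,\quad \ell\equiv3\bmod4\text{ prime},
\end{equation}
or is one of the six groups
\begin{equation}\label{eq:six}
\Z/4\Z,\ \ (\Z/2\Z)^3,\ \ \Z/2\Z\times\Z/4\Z,\ \ (\Z/2\Z)^4,\ \ (\Z/2\Z)^2\times\Z/4\Z,\ \ (\Z/4\Z)^2.
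\end{equation}
For each of these groups there is an odd degree in which it occurs for infinitely many $\Qbar$-isomorphism classes of surfaces.
\end{thm}

For example, there is never a point of order $5$, $8$, $12$, $13$ or $21$, however large the odd degree may be. Most of the classification holds without the maximality hypothesis, and the exponent of the torsion subgroup is at most linear in the degree.

\begin{thm}\label{thm:orders}
Let $A$ be a $\mathrm{PQM}$ surface over a number field $F$ of odd degree $d$. Then $A(F)_{\tors}$ has the form \eqref{eq:family} or is a subgroup of $(\Z/2\Z)^2\times(\Z/32\Z)^2$. If it contains a point of odd prime power order $\ell^a>1$, then $\varphi(\ell^a)\le12d$ when $\ell>3$, and $\varphi(\ell^a)\le72d$ when $\ell=3$.
\end{thm}

Our methods also sharpen \cite[Theorem 1.3]{LSSV} over $\Q$ itself.

\begin{thm}\label{thm:Q}
Let $A$ be an $\calO$-$\mathrm{PQM}$ surface over $\Q$. Then $A(\Q)_{\tors}$ is isomorphic to $(\Z/2\Z)^3$ or to one of the ten groups
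\[
\Z/N\Z\ \ (N=1,2,3,4,6),\quad \Z/2\Z\times\Z/N\Z\ \ (N=2,4,6),\quad \Z/3\Z\times\Z/N\Z\ \ (N=3,6).
\]
Each of these ten occurs for infinitely many $\Qbar$-isomorphism classes of $\calO$-$\mathrm{PQM}$ surfaces over $\Q$.
\end{thm}

Thus, among the seven groups left open in \cite{LSSV}, the groups $\Z/4\Z$, $\Z/2\Z\times\Z/4\Z$ and $\Z/2\Z\times\Z/6\Z$ occur, while $\Z/12\Z$, $(\Z/2\Z)^2\times\Z/4\Z$ and $(\Z/4\Z)^2$ do not.

\subsection{Methods}
Each element of $\Gal_F$ acts on the endomorphism algebra as conjugation by a quaternion. The sign of the reduced norm of this quaternion defines a quadratic character $\eps$, which is nontrivial at every real place. If $[F:\Q]$ is odd, reciprocity gives a finite place $v$ with $\eps_v(-1)=-1$. Inertia at $v$ fixes at most four torsion points of order prime to $v$. This explains the groups \eqref{eq:family}.

The difficult case is $v\mid2$, since we need a bound on $2$-power torsion that is independent of the ramification index of $F_v$. The condition $\eps_v(-1)=-1$ makes the field of good reduction highly ramified over $F_v$. This pushes rational torsion points close to the origin of the formal group, where there is little room for them. The resulting inequalities suffice except in one boundary case, which we exclude by comparing leading coefficients.

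To realize the groups, we start from surfaces built out of CM elliptic curves and move them along twisted Shimura curves. The new groups over $\Q$ come from three quotients of genus zero of Shimura curves of discriminant $6$. No new machine computation is needed.

\subsection{Previous work}
The closest earlier work is \cite{LSSV}. We use its description of the Galois action on endomorphisms, which builds on Dieulefait--Rotger \cite{DR}, and its technique of studying the $\calO$-module generated by a rational point. For surfaces of $\GL_2$-type over $\Q$, the ramification of the field cut out by $\eps$ is already used in \cite[\S5.3]{LSSV} to exclude points of order $5$ and $7$. The seven groups previously known over $\Q$ were realized by Laga and Shnidman \cite{LS}.

Theorem \ref{thm:main} is a quaternionic counterpart of the Odd Degree Theorem for CM elliptic curves; see Aoki \cite{Aoki}, Bourdon--Clark--Stankewicz \cite{BCS} and Bourdon--Pollack \cite{BP}. The formal group estimate behind the linear bound in Theorem \ref{thm:orders} is standard, and estimates of this kind are applied to additive reduction in \cite{CX}.

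\subsection{Future directions}
We do not decide whether $(\Z/2\Z)^3$ occurs for an $\calO$-PQM surface over $\Q$. By Theorem \ref{thm:main}, no argument valid in every odd degree can exclude it. Nor do we decide whether non-maximal orders add any of the finitely many further $2$-groups permitted by Theorem \ref{thm:orders}. It would also be interesting to find the least odd degree in which each group appears.

\subsection{Organization}
Section \ref{sec:sign} introduces $\eps$. Sections \ref{sec:inertia} and \ref{sec:two} contain the local arguments and prove Theorem \ref{thm:orders}. Sections \ref{sec:bound} and \ref{sec:exist} prove Theorem \ref{thm:main}, except for the existence of two groups. These are constructed over $\Q$ in Section \ref{sec:Q}, where we prove Theorem \ref{thm:Q}.

\subsection{Notation}
\begin{itemize}
\item $B$: a non-split indefinite quaternion algebra over $\Q$, with reduced trace $\trd$, reduced norm $\nrd$ and canonical involution $a\mapsto\bar a$;
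\item $\calO$: a maximal order of $B$, with completions $\calO_\ell=\calO\otimes\Z_\ell$;
\item $\fP_\ell$: the two-sided prime ideal above a prime $\ell\mid\disc(B)$, with $\fP=\fP_2$;
\item $\chi$: the $2$-adic cyclotomic character;
\item $D_n$: the dihedral group of order $2n$.
\end{itemize}
Galois groups act on the left. Results in \cite{LSSV} are numbered as in its arXiv version of August 2023.

\section{Galois actions and the sign character}\label{sec:sign}

\subsection{The sign character}
Let $A$ be a PQM surface over a number field $F$ of odd degree, and identify $\End^0(A_{\bar F})$ with $B$. An element $\sigma\in\Gal_F$ acts on $B$ by $a\mapsto\gamma_\sigma a\gamma_\sigma^{-1}$ for some $\gamma_\sigma\in B^\times$. Let $G\subset B^\times/\Q^\times$ be the image of $\Gal_F$, and let $L/F$ be the corresponding extension. Since $F$ has a real place, $G$ is one of $D_1,D_2,D_3,D_4,D_6$ \cite[Proposition 3.2.1]{LSSV}.

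We recall the following from \cite[\S2.2]{LSSV} and \cite[\S32.5--32.6]{Voight}. Distinct commuting involutions in $G$ lift to anticommuting elements of $B$. A subgroup $D_4$ is generated by $1+i$ and an element anticommuting with $i$, where $i^2=-1$. If $A$ is $\calO$-PQM, then each involution in $G$ has a representative in $\calO$ whose square is an integer dividing $\disc(B)$, and $G\simeq D_4$ implies $2\mid\disc(B)$.

Define the \textsf{sign character} by $\eps(\sigma)=\operatorname{sign}\nrd(\gamma_\sigma)$, and let $K/F$ be the extension that it cuts out. If $\eps(\sigma)=-1$, then the eigenvalues of $\gamma_\sigma$ are real and their ratio is a negative root of unity, so $\trd(\gamma_\sigma)=0$. In this case we scale $\gamma_\sigma$ so that $m_\sigma:=\gamma_\sigma^2$ is a positive squarefree integer. Since $B$ is a division algebra, $m_\sigma>1$.

\begin{lemma}\label{lem:sign}
\leavevmode
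\begin{enumerate}
\item[(a)] Every complex conjugation $c\in\Gal_F$ has $\eps(c)=-1$.
\item[(b)] If $G=\langle\gamma\rangle$ with $\gamma^2=m$, and $K=F(\sqrt\delta)$, then $B\otimes F\simeq(\delta,m)_F$.
\item[(c)] Let $x$ generate the free rank one $B\otimes\Q_2$-module $V_2A$, and write $\sigma x=u_\sigma x$. Then $\nrd(u_\sigma)=\eps(\sigma)\chi(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The centralizer of $\gamma_c$ in $B$ is $\End^0(A_\R)$. By \cite[Proposition 3.1.2]{LSSV} it must be a real quadratic field. So $\gamma_c$ is not central and $\gamma_c^2\in\Q_{>0}$.

(b) Over $\Q$ this is well known \cite[Lemma 4.4]{BFGR}. Choose $\gamma'\in B^\times$ anticommuting with $\gamma$, with square $m'$. The elements $\gamma$ and $\sqrt\delta\,\gamma'$ of $B\otimes K$ are Galois invariant, so they act on the two-dimensional $F$-vector space $\operatorname{Lie}(A)$. Hence $(m,\delta m')_F$ is split, which is the claim.

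(c) The Rosati involution of a polarization defined over $F$ has the form $a\mapsto\mu^{-1}\bar a\mu$ with $\mu^2\in\Q_{<0}$. The Weil pairing $\langle ax,a'x\rangle$ is alternating and induces this involution, so it is a constant multiple of $\trd(\bar a\mu a')$. Since $\sigma$ commutes with the involution, $\gamma=\gamma_\sigma$ commutes or anticommutes with $\mu$. Its norm is positive in the first case, and negative in the second because $B$ is indefinite. In both cases $\bar\gamma\mu\gamma=|\nrd(\gamma)|\mu$. Now
\begin{equation}\label{eq:action}
\sigma(ax)=\gamma ahx,\qquad h=\gamma^{-1}u_\sigma .
\end{equation}
So $\sigma$ multiplies the pairing by $|\nrd(\gamma)|\nrd(h)=\eps(\sigma)\nrd(u_\sigma)$. This multiplier is $\chi(\sigma)$.
\end{proof}

\subsection{Annihilators of rational points}

\begin{lemma}\label{lem:ann}
Suppose that $A$ is $\calO$-$\mathrm{PQM}$, and that $P\in A(F)[2^\infty]$ has annihilator $\fa\subset2\calO_2$. Then $\fa\not\subset8\calO_2$. If $2\mid\disc(B)$ and $\fa=\fP^s$, then $s\le4$, and $K=F(\sqrt{-1})$ when $s\ge3$.
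\end{lemma}

\begin{proof}
Lift $P$ to $x\in V_2A$ and put $\Lambda=\calO_2x+T_2A$. The group $\Lambda/T_2A\simeq\calO_2/\fa$ needs four generators, so $T_2A\subset2\Lambda$. By Nakayama's lemma $\Lambda=\calO_2x$, and therefore $T_2A=\fa x$. As $P$ is rational, $u_\sigma\in1+\fa$ for all $\sigma$. Hence $\eps\chi$ takes values in $\nrd(1+\fa)$.

Since $[F:\Q]$ is odd, $\chi$ is surjective modulo $8$, so $\eps\chi\not\equiv1\bmod8$. This gives the first claim. The others follow from $\nrd(1+\fP^s)\subset1+2^{\lceil s/2\rceil}\Z_2$.
\end{proof}

\section{Inertia and torsion of odd order}\label{sec:inertia}

\subsection{The action on the special fiber}\label{subsec:special}
Let $A/F$ be as in Section \ref{sec:sign}, and let $v$ be a place of $F$ above a prime $p$. The surface $A$ has potentially good reduction \cite[Lemma 4.1.2]{LSSV}. Let $M$ be the smallest extension of the completion of $F_v^{\mathrm{nr}}$ over which $A$ has good reduction. Write $I_v$ for its Galois group and $\bar A/\bar\F_p$ for the reduction.

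By \cite[\S2]{ST}, the group $I_v$ acts faithfully on $\bar A$, by automorphisms $\tau_\sigma$ compatible with the reduction of points. We have $L\subset M$, and $\tau_\sigma$ conjugates $B\subset\End^0(\bar A)$ in the same way as $\gamma_\sigma$.

The surface $\bar A$ is isogenous to the square of an elliptic curve \cite[Proposition 4.5.2]{LSSV}. So the centralizer $J$ of $B$ in $\End^0(\bar A)$ is an imaginary quadratic field or a definite quaternion algebra, and
\[
\tau_\sigma=\gamma_\sigma g_\sigma\quad\text{with }g_\sigma\in J^\times.
\]
In particular the kernel of $I_v\to G$ is a finite subgroup of $J^\times$, so its order divides $24$.

\begin{lemma}\label{lem:inertia}
Let $\sigma\in I_v$ satisfy $\eps(\sigma)=-1$. Then one of the following holds:
\begin{enumerate}
\item[(a)] $\trd(g_\sigma)=0$, $\tau_\sigma^2=-1$ and $\deg(1-\tau_\sigma)=4$;
\item[(b)] $m_\sigma=2$, $\tau_\sigma^4=-1$ and $\deg(1-\tau_\sigma)=2$;
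\item[(c)] $m_\sigma=3$, $\tau_\sigma$ has order $12$ and $\deg(1-\tau_\sigma)=1$.
\end{enumerate}
In each case the fixed points of $\tau_\sigma$ form a subgroup of $(\Z/2\Z)^2$.
\end{lemma}

\begin{proof}
Drop the subscripts and put $t=\trd(g)\in\Q$. The element $\tau^2=mg^2$ of $J$ has finite order, so $\nrd(g)=1/m$. Then $\tau^2=mtg-1=t\gamma\tau-1$, that is, $\tau+\tau^{-1}=t\gamma$. Therefore $t^2m=\tau^2+\tau^{-2}+2$ is an integer between $0$ and $4$. As $m>1$ is squarefree, $t$ is an integer and $t^2m\in\{0,2,3\}$. Finally $(1-\tau)(1-\tau^{-1})=2-t\gamma$ has degree $(4-t^2m)^2$, so $\deg(1-\tau)=4-t^2m$. In case (a) the fixed points are killed by $1-\tau^2=2$.
\end{proof}

\subsection{Reciprocity}

\begin{prop}\label{prop:odd}
There is a finite place $v$ of $F$ with $\eps_v(-1)=-1$. Let $p$ be its residue characteristic. If $p=2$, then $A(F)_{\tors}$ is a $2$-group. Otherwise $p\equiv3\bmod4$, the group $A(F)_{\tors}$ has the form \eqref{eq:family} with $\ell=p$, and the bounds on $\varphi(\ell^a)$ in Theorem \ref{thm:orders} hold.
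\end{prop}

\begin{proof}
View $\eps$ as an idele class character, so that $\prod_v\eps_v(-1)=1$. The number of real places is odd, and each contributes $-1$ by Lemma \ref{lem:sign}(a). So $v$ exists. Since $-1$ is not a square in $F_v$, we have $p\not\equiv1\bmod4$.

The character $\eps$ is ramified at $v$, so some $\sigma\in I_v$ has $\eps(\sigma)=-1$. The prime-to-$p$ torsion of $A(F)$ injects into the fixed points of $\tau_\sigma$, hence into $(\Z/2\Z)^2$. Moreover
\begin{equation}\label{eq:real}
A(F)\subset A(\R)\hookrightarrow(\R/\Z)^2\times(\Z/2\Z)^2,
\end{equation}
so for odd $p$ the $p$-part has at most two generators.

Now let $p$ be odd and let $P\in A(F)$ have order $p^a>1$. Its reduction is fixed by $\tau_\sigma$ and is therefore zero. So $P$ lies in the formal group over $\calO_M$. Normalize $\val(p)=1$, and let $\val(Q)$ be the least valuation of a coordinate of a point $Q$. The coefficients of $[p]$ in degree less than $p$ are divisible by $p$. Hence a nonzero torsion point $Q$ has $\val(Q)\le1/(p-1)$ and $\val(pQ)\ge p\val(Q)$. It follows that $\val(P)\le1/\varphi(p^a)$, so $\varphi(p^a)\le[F:\Q]\cdot\#I_v$.

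The order of $I_v$ divides $24\cdot\#G$. If $p>3$, then $I_v$ is tame and hence cyclic. A generator has sign $-1$, so $\#I_v\le12$ by Lemma \ref{lem:inertia}. If $p=3$, the same argument bounds the order of a Sylow $2$-subgroup by $8$, so $\#I_v\le72$.
\end{proof}

\section{PQM surfaces over \texorpdfstring{$2$}{2}-adic fields}\label{sec:two}

Throughout this section $v\mid2$ is a place with $\eps_v(-1)=-1$, and $\val(2)=1$. Let $I$ be the wild inertia subgroup of $I_v$. Put
\[
k=M^I,\qquad n=\#I,\qquad I_L=\ker(I\to G).
\]

\subsection{Ramification breaks}
For $1\ne\sigma\in I$ and a uniformizer $\pi$ of $M$, put $\br(\sigma)=\val(\sigma\pi/\pi-1)$. We use the following standard facts \cite[Chapter IV]{Serre}.
\begin{itemize}
\item For $x\in M^\times$ we have $\val(\sigma x/x-1)\ge\br(\sigma)$, with strict inequality if $x$ is a unit.
\item We have $\br(\sigma^{-1})=\br(\sigma)$ and $\br(\sigma\sigma')\ge\min(\br(\sigma),\br(\sigma'))$.
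\item The break of a nontrivial automorphism of a Galois subextension of $M/k$ is the sum of the breaks of its lifts.
\end{itemize}
With our normalization, breaks are unchanged by unramified or tame base change.

\begin{lemma}\label{lem:breaks}
\leavevmode
\begin{enumerate}
\item[(a)] The sum of $\br(\sigma)$ over all $\sigma\in I$ with $\eps(\sigma)=-1$ is at least $1/2$.
\item[(b)] If $\sigma\in I$ has order $4$, then $\br(\sigma^2)\ge\min(3\br(\sigma),\br(\sigma)+1/2)$.
\item[(c)] There is a central involution $z\in I_L$ with $\tau_z=-1$, and $\br(z)\ge3/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $e_v$ be the absolute ramification index of $F_v$. The character $\eps_v$ is nontrivial on $1+2\calO_{F_v}$, so its break in the usual integral numbering is at least $e_v$. Thus the involution of $kK/k$ has break at least $e_v/2e_v=1/2$. Now sum over its lifts.

(b) The extension $M/M^\sigma$ comes by unramified base change from a totally ramified cyclic quartic extension of a $2$-adic field. Let $e_0$ be the absolute ramification index of that field, and let $u_1<u_2$ be the upper breaks in the integral numbering. Squaring maps the unit group $U^{u}$ into $U^{\min(2u,u+e_0)}$. By local class field theory, $u_2\ge\min(2u_1,u_1+e_0)$. The lower breaks are $u_1$ and $u_1+2(u_2-u_1)$, and we divide them by $4e_0$.

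(c) By (a), some $\sigma$ of sign $-1$ has $\br(\sigma)\ge1/n$. By Lemma \ref{lem:inertia}, either $\tau_\sigma$ or $\tau_\sigma^2$ has square $-1$. Apply (b) to this element, noting that $n\ge4$.
\end{proof}

\begin{lemma}\label{lem:size}
If some $\sigma\in I$ has $\eps(\sigma)=-1$ and $m_\sigma\ne2$, then $I_L$ is cyclic of order $2$ or $4$. In all cases $n\le32$.
\end{lemma}

\begin{proof}
View $I_L$ inside $J^\times$. Since $I$ is a $2$-group, Lemma \ref{lem:inertia} gives $\trd(g_\sigma g)=0$ for all $g\in I_L$. So $I_L$ spans a proper subalgebra of $J$, which is $\Q$ or an imaginary quadratic field. This proves the first claim.

In general both $I_L$ and $I/I_L$ have order at most $8$. If $I/I_L\simeq D_4$, it contains elements $\gamma$ and $\gamma(1+i)$ of negative norm whose squares differ by a factor of $2$. The first claim then applies to one of them.
\end{proof}

\subsection{A twist with good reduction}
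Put $M_0=M^z$, which contains $L$. Let $A'/M_0$ be the quadratic twist of $A$ by $M/M_0$. Since $\tau_z=-1$, the N\'eron--Ogg--Shafarevich criterion shows that $A'$ extends to an abelian scheme $\calA'$ over $\calO_{M_0}$. Fix an isomorphism $\theta\colon A'_M\to A_M$ with $z(\theta)=-\theta$. We use it to identify points and endomorphisms of $A$ with those of $A'$.

\begin{lemma}\label{lem:ordinary}
If $\bar A$ is ordinary, then $\#A(k)[2^\infty]\le4$.
\end{lemma}

\begin{proof}
Let $W\subset V=V_2A$ be the two-dimensional subspace coming from the formal group. Both $W(-1)$ and $V/W$ are representations of $I$ on which $z$ acts as $-1$. Let $\sigma\in\Gal_k$ lift a square root of $z$. Then $\det(1-\sigma\mid V)=2(1+\chi(\sigma)^2)$ has valuation $2$, so $\sigma$ fixes exactly four points of $A[2^\infty]$.
\end{proof}

For the rest of this section, apart from the proof of Theorem \ref{thm:orders}, we assume that $\bar A$ is supersingular. All $2$-power torsion then lies in the formal group of $\calA'$. Choose coordinates on it over $\calO_{M_0}$, and let $\val(P)$ be the least valuation of a coordinate of $P$.

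\begin{lemma}\label{lem:double}
A nonzero $2$-power torsion point $P$ has $\val(P)\le1$ and $\val(2P)\ge2\val(P)$. If $P\in A(M_0)$, then
\begin{equation}\label{eq:double}
\val(2P)\ge\val(P)+\br(z).
\end{equation}
\end{lemma}

\begin{proof}
The first two claims hold because $[2]$ has linear term $2$. If $P\in A(M_0)$, then $zP=-P$ on $A'$. So $2P=P-zP$, and this point has valuation $\min_j\val(x_j-zx_j)$, where the $x_j$ are the coordinates of $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orders}]
By Proposition \ref{prop:odd}, \eqref{eq:real} and Lemma \ref{lem:ordinary}, it remains to show that $32$ kills $A(F)[2^\infty]$ when $v\mid2$ and $\bar A$ is supersingular. If $32P\ne0$, then $\val(32P)\ge16\val(2P)\ge16\cdot3/32>1$, contradicting Lemma \ref{lem:double}.
\end{proof}

\begin{prop}\label{prop:full4}
If $n\le8$, then $A[4]\not\subset A(M_0)$.
\end{prop}

\begin{proof}
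Otherwise every point of $A[2]$ has valuation at least $3/8$, by \eqref{eq:double}. The coordinate ring of $\calA'[2]$ has an $\calO_{M_0}$-basis consisting of $16$ distinct monomials in two variables. Their degrees sum to at least $2\cdot1+3\cdot2+4\cdot3+5\cdot4+5=45$. The discriminant of this ring is the square of the determinant obtained by evaluating the monomials at the $16$ points. Its valuation is therefore at least $2\cdot45\cdot3/8>32$. But for a $p$-divisible group of dimension $g$ and height $h$, the discriminant of the $p$-torsion is generated by $p^{gp^h}$ \cite[Proposition 2]{Tate}, which here is $2^{32}$.
\end{proof}

\subsection{Maximal orders of odd discriminant}
Assume in addition that $A$ is $\calO$-PQM and that $2\nmid\disc(B)$. Let $e\in\calO_2\simeq\Mat_2(\Z_2)$ be an idempotent of rank one. Then $Y=e\calA'[2^\infty]$ is a formal group of dimension $1$ and height $2$ over $\calO_{M_0}$. Fix a coordinate $x$ on it. We will use three facts.
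\begin{enumerate}
\item[(Y1)] The valuations of the three points of order $2$ sum to $1$.
\item[(Y2)] For $R\ne0$, the valuations of the four solutions of $2Q=R$ sum to $\val(R)$.
\item[(Y3)] A point $Q$ of order $4$ has $\val(Q)<1/2$.
\end{enumerate}
The first two follow from Weierstrass preparation. For the third, the coefficient of $x^2$ in $[2](x)$ is not a unit, so $\val(Q)\ge1/2$ would give $\val(2Q)>1$.

Let $\sigma\in I$ fix $e$ and satisfy $\sigma^2=z$. The isomorphism $\Phi=\theta^{-1}\sigma(\theta)\colon\sigma^*A'\to A'$ is fixed by $z$, so it is defined over $M_0$ and extends over $\calO_{M_0}$. It reduces to $\tau_\sigma$ and satisfies $\Phi\circ\sigma(\Phi)=-1$. Write its restriction to $\sigma^*Y$ as
\[
\Phi(x)=(1+w)x+cx^2+\cdots\in\calO_{M_0}[[x]].
\]
On the special fiber of $Y$ we have $(\tau_\sigma-1)^2=-2\tau_\sigma$, so $\tau_\sigma-1$ has height $1$. Hence $\val(w)>0$, and the residue $\zeta_\sigma$ of $c$ is nonzero. The relation $(1+w)(1+\sigma w)=-1$ reads
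\begin{equation}\label{eq:w}
2+2w+(\sigma w-w)+w\,\sigma w=0.
\end{equation}
The action of $\sigma$ on $eA(M)[2^\infty]$ is given by $x\mapsto\Phi(\sigma x)$. So the coordinate of a nonzero fixed point satisfies
\begin{equation}\label{eq:fixed}
x/\sigma x-1=w+c\,\sigma x+O(x^2).
\end{equation}

\begin{lemma}\label{lem:fixed}
We have $\val(w)\ge\min(2\br(\sigma),1/2)$. A point $P\in eA(M)[2^\infty]$ fixed by $\sigma$ has $\val(P)\ge\min(\br(\sigma),1/2)$. If $P$ has order $2$, then $\val(P)\ge\min(2\br(\sigma),1/2)$.
\end{lemma}

\begin{proof}
The break of $\sigma$ on $M_0$ is $\br(\sigma)+\br(\sigma^{-1})=2\br(\sigma)$. If the first claim failed, then $w\,\sigma w$ would be the only term of least valuation in \eqref{eq:w}. The second claim now follows from \eqref{eq:fixed}. So does the third, because a point of order $2$ satisfies $zP=-P=P$ on $Y$ and thus has its coordinate in $M_0$.
\end{proof}

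\begin{prop}\label{prop:split}
Put $H=eA(kL)[2^\infty]$.
\begin{enumerate}
\item[(a)] The group $H$ does not contain $\Z/4\Z\times\Z/8\Z$.
\item[(b)] If $\#G=2$, then $H$ is a subgroup of $\Z/2\Z\times\Z/4\Z$.
\item[(c)] If $\#G=2$ and $G$ fixes $e$, then $eA(k)[2^\infty]$ does not contain $\Z/2\Z\times\Z/4\Z$.
\end{enumerate}
\end{prop}

\begin{proof}
Every $m_\sigma$ is odd and $G\not\simeq D_4$. By Lemma \ref{lem:size} we have $n\le16$, and $n\in\{4,8\}$ if $\#G=2$.

(a) Suppose otherwise, so that $H$ contains $Y[4]$ and a point $P$ of order $8$. Let $\lambda$ be the least valuation of a point of order $2$. The four halves of a point differ by $2$-torsion. So if one of them has valuation less than $\lambda$, then all four have the same valuation.

By (Y2), the halves of a point of order $2$ and valuation $\lambda$ therefore have valuation $\lambda/4$. Now \eqref{eq:double} gives $\lambda\ge\lambda/4+3/16$, so $\lambda\ge1/4$. By (Y1) we get $\val(4P)\le1/2$, and then the same reasoning gives $\val(2P)\le1/8$. But \eqref{eq:double} says that $\val(2P)>3/16$.

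(b) We claim that $\val(2P)\ge1/2$ for all $P\in H$. If $n=4$, this follows from $\br(z)\ge3/4$. Suppose that $n=8$. The elements of sign $-1$ are $\sigma_1^{\pm1}$ and $\sigma_2^{\pm1}$, all with square $z$. The product $\rho=\sigma_1\sigma_2$ generates $I_L$, so $\rho^2=z$ as well. Put $b_j=\br(\sigma_j)$, ordered so that $b_1\ge b_2$. Then $\br(\rho)\ge b_2$, and $b_1+b_2\ge1/4$ by Lemma \ref{lem:breaks}(a). Since $\rho$ fixes $e$ and $P$, Lemmas \ref{lem:breaks}(b), \ref{lem:double} and \ref{lem:fixed} give
\[
\val(2P)\ge\min(b_2,1/2)+\min(3b_1,1/2)\ge1/2,
\]
where we used $3b_1+b_2\ge2(b_1+b_2)$. This proves the claim. Now (Y3) shows that $4H=0$, and (Y1) shows that $\#2H\le2$.

(c) Suppose otherwise. Then $I$ fixes a point $Q$ of order $4$ and the three points $2Q,R,R'$ of order $2$. By the proof of (b) we have $\val(2Q)\ge1/2$, so by (Y1) we may assume that $\val(R)\le1/4$. Lemma \ref{lem:fixed} gives $\br(\sigma)\le1/8$ for every $\sigma\in I$ of order $4$. By Lemma \ref{lem:breaks}(a), it follows that $n=8$ and that $\sigma_1,\sigma_2,\rho$ all have break exactly $1/8$. Lemma \ref{lem:fixed}, (Y1) and \eqref{eq:double} now force
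\[
\val(R)=1/4,\qquad\val(2Q)=1/2,\qquad\val(Q)=1/8.
\]

Let $q$ and $r$ be the coordinates of $Q$ and $R$, so that $r\in M_0$. Write $a\approx a'$ if $\val(a-a')>\val(a)$; signs do not affect this relation. Take $\sigma\in\{\sigma_1,\sigma_2,\rho\}$, with $w$ and $c$ as above. Since $\val(w)\ge1/4$, equation \eqref{eq:fixed} shows that $\eta=q/\sigma q-1$ satisfies $\eta\approx cq$. The element $y=q\cdot zq$ of $M_0$ has
\[
y/\sigma y-1=2\eta+(z\eta-\eta)+\eta\cdot z\eta\approx c^2q^2,
\]
because $\val(z\eta-\eta)\ge1/8+3/8$. On $M_0$ the break of $\sigma$ is $1/4$, so $\sigma$ moves units of $M_0$ by elements of valuation greater than $1/4$. Consequently
\begin{equation}\label{eq:leading}
t/\sigma t-1\approx c^2q^2\qquad\text{for all $t\in M_0$ with $\val(t)=1/4$.}
\end{equation}

Suppose that $\val(w)=1/4$. Then \eqref{eq:w} and \eqref{eq:leading} give $w\approx c^2q^2\approx r/\sigma r-1$. By \eqref{eq:fixed} this implies $\val(cr)>1/4$, which is false. So $\val(w)>1/4$, and \eqref{eq:fixed} gives $cr\approx c^2q^2$.

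Thus $\zeta_\sigma$ is the residue of $r/q^2$ for all three choices of $\sigma$. On the other hand, composing power series on the special fiber shows that $\zeta_\rho=\zeta_{\sigma_1}+\zeta_{\sigma_2}$. Hence $\zeta_\rho=0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: bounding the \texorpdfstring{$2$}{2}-part}\label{sec:bound}

\subsection{Statement of the bound}

\begin{prop}\label{prop:bound}
Let $A$ be an $\calO$-$\mathrm{PQM}$ surface over a number field $F$ of odd degree, and put $T=A(F)[2^\infty]$.
\begin{enumerate}
\item[(a)] We have $4T=0$ and $\#T\le16$.
\item[(b)] Suppose that $G\simeq D_2$ or $D_4$, and that $T$ embeds in neither $(\Z/2\Z)^3$ nor $\Z/2\Z\times\Z/4\Z$. Then $2\mid\disc(B)$, every element of $G$ is represented by a unit of $\calO_2$, and $T$ contains an $\calO$-module generator of $A[4]$.
\end{enumerate}
\end{prop}

The groups \eqref{eq:six} are exactly those allowed by (a) that do not embed in $(\Z/2\Z)^2$. So Propositions \ref{prop:odd} and \ref{prop:bound} prove the ``only if'' part of Theorem \ref{thm:main}.

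To prove the proposition, we replace $F$ by the fixed field of a Sylow $2$-subgroup of $G$. The degree stays odd, and now $G\simeq D_1$, $D_2$ or $D_4$. We may assume that $\#T>4$. By Proposition \ref{prop:odd} and Lemma \ref{lem:ordinary}, we are then in the supersingular case of Section \ref{sec:two}.

If $P\in T$ has annihilator $\fa$, then $\fa$ is $G$-stable, and $a\mapsto aP$ is an isomorphism of Galois modules $\calO_2/\fa\simeq\calO P$. We use this repeatedly.

\subsection{Even discriminant}
Suppose that $2\mid\disc(B)$.

\begin{lemma}\label{lem:centralizer}
Let $\gamma\in\calO$ have square $m\mid\disc(B)$ with $m\not\equiv1\bmod4$, and put $S=\Z_2[\gamma]$. Let $s\ge1$. If $m$ is even, the subgroup of $\calO/\fP^s$ fixed by $\gamma$ is the image of $S$, of order $2^s$. If $m$ is odd, it is the image of $S+\fP^{s-1}$, of order $2^{s+1}$.
\end{lemma}

\begin{proof}
Put $\Pi=\gamma$ in the first case and $\Pi=\gamma-1$ in the second. This is a uniformizer of both $S$ and $\calO_2$. Let $\xi\in\calO_2$ lift a generator of $\calO/\fP=\F_4$, so that $\calO_2=S\oplus S\xi$. Conjugation by $\Pi$ is nontrivial on $\F_4$, so $\Pi\xi-\xi\Pi$ generates $\fP$. For $x=a+a'\xi$ with $a,a'\in S$ we have $\gamma x\gamma^{-1}-x=a'(\Pi\xi-\xi\Pi)\gamma^{-1}$, and the lemma follows.
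\end{proof}

The finite $\calO$-submodules of $A[2^\infty]$ are the groups $A[\fP^s]$, which form a chain. So $\calO T=A[\fP^s]$ is generated by a single point of $T$, and $T\simeq(\calO/\fP^s)^G$. By Lemma \ref{lem:ann} we have $s\le4$, so $4T=0$.

\underline{Case $G=D_1$.} There is nothing to prove if $s\le2$. If $s\ge3$, then $K=F(\sqrt{-1})$. Lemma \ref{lem:sign}(b) gives $B\simeq(-1,m)_\Q$, because $[F:\Q]$ is odd. Since $B$ ramifies at $2$, we have $m\ne2$ and $m\not\equiv1\bmod4$. Then $n\le8$ by Lemma \ref{lem:size}, and Proposition \ref{prop:full4} excludes $s=4$. So $s=3$, and $\#T\le16$ by Lemma \ref{lem:centralizer}.

\underline{Case $G=D_2$ or $D_4$.} Every involution $\gamma\in G$ anticommutes with another involution $\gamma'\in G$. Suppose first that $\gamma$ can be chosen with even square. Then $T$ consists of classes $a_0+a_1\gamma$ with $a_j\in\Z_2$, and invariance under $\gamma'$ gives $2a_1\gamma\in\fP^s$. So $T$ has at most two generators and $\#2T\le2$. Hence $T$ embeds in $\Z/2\Z\times\Z/4\Z$.

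Otherwise $G=D_2$, and $\gamma,\gamma'$ are units of $\calO_2$. Both have square congruent to $3$ modulo $4$, because $B$ ramifies at $2$. As $\gamma'\equiv1\bmod\fP$, it acts trivially on $\fP^{s-1}/\fP^s$. By Lemma \ref{lem:centralizer}, the group $T$ consists of the classes $a_0+a_1\gamma+y$ with $a_j\in\Z_2$, $y\in\fP^{s-1}$ and $2a_1\in\fP^s$.

If $s\le2$, then $T$ embeds in $(\Z/2\Z)^3$. If $s\ge3$, then $a_1$ is even, so $a_1\gamma\equiv a_1\bmod\fP^3$ and $T$ is the image of $\Z_2+\fP^{s-1}$. This is $\Z/2\Z\times\Z/4\Z$ for $s=3$ and $(\Z/2\Z)^2\times\Z/4\Z$ for $s=4$. Both parts of Proposition \ref{prop:bound} follow.

\subsection{Odd discriminant}
Suppose that $2\nmid\disc(B)$, so that $\calO_2=\End(\Lambda_0)$ with $\Lambda_0=\Z_2^2$. Then $G\simeq D_1$ or $D_2$, and its elements are represented by units of $\calO_2$. A subgroup of $A[2]$ of order at least $8$ contains an $\calO$-module generator, since a hyperplane in $\Mat_2(\F_2)$ meets the subfield $\F_4$ nontrivially (compare \cite[\S5.3]{LSSV}). A non-scalar element of $\Mat_2(\F_2)$ has a centralizer of order $4$. Therefore
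\begin{equation}\label{eq:rank}
\#T[2]\ge8\quad\Longrightarrow\quad G\text{ acts trivially on }\Lambda_0/2\Lambda_0.
\end{equation}

\underline{Case $G=D_1=\langle\gamma\rangle$.} Put $C=\calO T\subset A(L)$. For any idempotent $e$ of rank one we have $C\simeq(eC)^2$. By Proposition \ref{prop:split}(b), the group $eC$ embeds in $\Z/2\Z\times\Z/4\Z$. In particular $4T=0$.

Suppose that $\#T\ge32$. Then $eC\simeq\Z/2\Z\times\Z/4\Z$ and $[C:T]\le2$. As $A[2]\subset C$, we get $\gamma\equiv1\bmod2$ from \eqref{eq:rank}. The \'etale quadratic algebra $S=\Z_2[(1+\gamma)/2]$ lies in $\calO_2$ and is fixed by $G$, so it preserves $T$.

If $T=C$, then $\gamma a\gamma^{-1}-a$ kills $C$ for all $a\in\calO_2$. So $\gamma$ is scalar modulo $4$, which is impossible for a unit of trace zero. Thus $C/T$ is an $S$-module of order $2$. It follows that $S\simeq\Z_2\times\Z_2$, and that an idempotent $e\in S$ of rank one kills $C/T$. Then $eC\subset T$, contradicting Proposition \ref{prop:split}(c).

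\underline{Case $G=D_2=\langle\gamma,\gamma'\rangle$.} We show that $T$ embeds in $\Z/2\Z\times\Z/4\Z$. Since $\gamma$ and $\gamma'$ anticommute, they do not both preserve a cyclic subgroup of order $4$ of $\Q_2^2/\Lambda_0$. For the same reason they do not both act trivially on $\Lambda/2\Lambda$ for a stable lattice $\Lambda$, as they would then commute modulo $4$. By \eqref{eq:rank}, we have $\#T[2]\le4$.

The annihilator of $P\in T$ is $\Hom(\Lambda,\Lambda_0)$ for a $G$-stable lattice $\Lambda\supset\Lambda_0$. Write $\Lambda=2^{-t}\Lambda_1$, where $\Lambda_1\supset\Lambda_0$ has cyclic quotient. Then $[\Lambda_1:\Lambda_0]\le2$, and $t\le2$ by Lemma \ref{lem:ann}. If $4P\ne0$, both are equalities. In that case $e\calO P\simeq\Z/4\Z\times\Z/8\Z$, contradicting Proposition \ref{prop:split}(a). So $T$ embeds in $(\Z/4\Z)^2$.

Suppose that $T\simeq(\Z/4\Z)^2$. If some $P\in T$ has annihilator $4\calO_2$, then $T\simeq(\calO/4\calO)^G$. We may assume that $\gamma$ is not scalar modulo $2$, so that its centralizer is $(\Z/4\Z)[\gamma]$. Since $\gamma'$ does not fix $\gamma$, we get $\#T\le8$, a contradiction.

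So every $P\in T$ of order $4$ has annihilator $2\mathfrak b$. Here $\mathfrak b=\Hom(\Lambda_1,\Lambda_0)$, and $\Lambda_1/\Lambda_0$ is the unique $G$-stable subgroup of order $2$. Hence $\mathfrak b$ kills $T[2]=2T$. Any such $P$ identifies $A[2]$ with $\mathfrak b/2\mathfrak b$. The elements killed by $\mathfrak b$ form the group $\Hom(\Lambda_1/2\Lambda_1,2\Lambda_1/2\Lambda_0)$ of order $4$, which must therefore equal $T[2]$. But $G$ acts nontrivially on this group. This contradiction completes the proof of Proposition \ref{prop:bound}. \qed

\section{Proof of Theorem \ref{thm:main}: realizing the groups}\label{sec:exist}

\subsection{Families over Shimura curves}
We refer to \cite[Chapter 43]{Voight} for the moduli interpretation of Shimura curves.

\begin{lemma}\label{lem:hilbert}
Let $Z$ be a smooth projective geometrically connected curve over a number field $F_0$, with a map $Z\to\PP^1$ of degree $d$. Let $\calA$ be a non-isotrivial $\calO$-$\mathrm{PQM}$ surface over $F_0(Z)$. Then infinitely many $\Qbar$-isomorphism classes of $\calO$-$\mathrm{PQM}$ surfaces $A$ over extensions $F/F_0$ of degree $d$ satisfy $A(F)_{\tors}\simeq\calA(F_0(Z))_{\tors}$.
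\end{lemma}

\begin{proof}
Spread $\calA$ out over an open subset of $Z$. Its fibers at closed points have potentially good reduction everywhere. Reducing at two primes, we find an integer $N$ that kills the rational torsion of all fibers at points of degree at most $d$. It then kills the torsion of the generic fiber too.

Apply Hilbert's irreducibility theorem to $F_0(Z)(\calA[N])$ over $F_0(\PP^1)$. We obtain infinitely many points of degree $d$ at which the Galois image on the $N$-torsion is the generic one, so the torsion subgroup is also the generic one. A fiber with geometric endomorphism ring larger than $\calO$ gives a CM point of bounded degree on the Shimura curve of $\calO$, and there are finitely many such points. Finally, each $\Qbar$-isomorphism class occurs in only finitely many fibers.
\end{proof}

\begin{lemma}\label{lem:monodromy}
Let $C\subset B/\calO$ be a finite left $\calO$-submodule. Let $\Gamma$ be the group of elements of $\calO$ of norm $1$ that fix $C$ pointwise under right multiplication. Then $(B/\calO)^\Gamma=C$.
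\end{lemma}

\begin{proof}
By strong approximation we may work in $\calO_\ell$. If $\ell\nmid\disc(B)$, then in a suitable basis the $\ell$-part of $C$ consists of the matrices with rows in $\ell^{-a}\Z/\Z\times\ell^{-b}\Z/\Z$. This is the common fixed group of $\left(\begin{smallmatrix}1&\ell^a\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\\ell^b&1\end{smallmatrix}\right)$.

If $\ell\mid\disc(B)$, the $\ell$-part is $\fP_\ell^{-s}/\calO$ for some $s\ge0$. Let $U^s$ be the group of units congruent to $1$ modulo $\fP_\ell^s$. We have $[U^s:U^{s+1}]\ge\ell^2-1$ and $[\nrd U^s:\nrd U^{s+1}]\le\ell$. So $U^s\setminus U^{s+1}$ contains an element of norm $1$, and its fixed group is $\fP_\ell^{-s}/\calO$.
\end{proof}

\begin{prop}\label{prop:deform}
Let $A_0$ be an abelian surface over a number field $F_0$, with a Galois-stable subring $\calO\subset\End(A_{0,\Qbar})$. Let $C\subset A_0(\Qbar)$ be a finite Galois-stable $\calO$-submodule. Then there is an odd $d$ such that infinitely many $\Qbar$-isomorphism classes of $\calO$-$\mathrm{PQM}$ surfaces $A$ over extensions $F/F_0$ of degree $d$ satisfy $A(F)_{\tors}\simeq C^{\Gal_{F_0}}$.
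\end{prop}

\begin{proof}
Adding $A_0[p]$ to $C$ for a large prime $p$ does not change $C^{\Gal_{F_0}}$, so we may assume that $C\supset A_0[p]$. View $\calO$ and $C$ as \'etale sheaves over $F_0$. Consider abelian surfaces with an action of the sheaf $\calO$ and an $\calO$-linear embedding of $C$. These objects have no nontrivial automorphisms, and their moduli space is a twist over $F_0$ of a smooth projective Shimura curve.

The surface $A_0$ defines a rational point, so the component $Z$ containing it is geometrically connected. The geometric monodromy group of the universal surface over $Z$ is the group $\Gamma$ of Lemma \ref{lem:monodromy}. So the torsion subgroup is $C$ over $\Qbar(Z)$ and $C^{\Gal_{F_0}}$ over $F_0(Z)$. By Riemann--Roch, there is a function on $Z$ whose only pole is at the rational point and has order $2g(Z)+1$. Now apply Lemma \ref{lem:hilbert}.
\end{proof}

\subsection{Surfaces built from CM elliptic curves}\label{subsec:tensor}
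Let $F_0$ have odd degree, and let $E/F_0$ have geometric endomorphism ring $R$, the maximal order of an imaginary quadratic field $K_0$. Suppose that $R\subset\calO$, and that $\gamma\in B^\times$ normalizes $\calO$ and induces complex conjugation on $R$. Let $\Gal(F_0K_0/F_0)$ act on $\calO$ through conjugation by $\gamma$.

The diagonal Galois action descends the Serre tensor product $A_0=\calO\otimes_RE$ to an abelian surface over $F_0$. If $P\in E(F_0)$ has annihilator $\fn\subset R$, then $1\otimes P$ generates a Galois submodule of $A_0(\Qbar)$ isomorphic to $\calO/\calO\fn$. By Proposition \ref{prop:deform}, \emph{for every $\gamma$-stable left submodule $C\subset\calO/\calO\fn$, the group $C^\gamma$ occurs infinitely often in some odd degree.}

\subsection{The infinite family}
Let $\ell\equiv3\bmod4$ be prime and let $a\ge1$. The field $K_0=\Q(\sqrt{-\ell})$ has odd class number, so a curve $E/F_0$ as above exists. Since $(\ell-1)/2$ is odd, after a quadratic twist we may assume that $\Gal_{F_0}$ acts on $E[\ell]/E[\sqrt{-\ell}]$ by a character of odd order. The group $(R/2R)^\times$ has odd order too. So $F_0K_0(E[2\ell^a])/F_0$ has degree twice an odd number.

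Replace $F_0$ by the fixed field of an involution of this extension. The $R$-module generators of $E[2\ell^a]$ with a given nonzero image modulo $\sqrt{-\ell}$ form a Galois-stable set of odd size. One of them is therefore rational, and we may take $\fn=2\ell^aR$.

Choose distinct odd primes $p,q$ inert in $K_0$. Then $pq$ is a square modulo $\ell$, and $B=(-\ell,pq)_\Q$ has discriminant $pq$. Take $\gamma$ anticommuting with $\sqrt{-\ell}$ with $\gamma^2=pq$, and a maximal order $\calO\supset R+R\gamma$. The element $\gamma$ normalizes $\calO$. We choose $C$ one prime at a time.

In $\calO_\ell\simeq\Mat_2(\Z_\ell)$ we may take $\gamma$ to be a scalar multiple of $\operatorname{diag}(1,-1)$. The matrices modulo $\ell^a$ whose second column is divisible by $\ell^{a-b}$ form a $\gamma$-stable left ideal. Its fixed subgroup is $\Z/\ell^a\Z\times\Z/\ell^b\Z$. The zero ideal gives the trivial group.

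In $\calO/2\calO\simeq\Mat_2(\F_2)$ the element $\gamma$ is a non-scalar involution, because it acts nontrivially on $R/2R$. The left ideals generated by $0$, $1+\gamma$ and $1$ have fixed subgroups $0$, $\Z/2\Z$ and $(\Z/2\Z)^2$. This realizes all the groups \eqref{eq:family}.

\subsection{The six remaining groups}\label{subsec:six}
Take $F_0=\Q$ and $R=\Z[i]$. The point $(1,0)$ on $y^2=x^3-x$ has $\fn=(2)$. The point $(2,4)$ on $y^2=x^3+4x$ has $\fn=(1+i)^3$, since its double is $(0,0)$.

First let $B=(-1,6)_\Q$, with $i^2=-1$ and $j^2=6$. We use the maximal order
\begin{equation}\label{eq:O6}
\calO=\Z+\Z i+\Z\,\frac{1+i+ij}2+\Z\beta,\qquad\beta=\frac{j+ij}2,
\end{equation}
which also appears in \cite[\S2.3]{LSSV}. The element $\gamma=\beta$ anticommutes with $i$ and has square $3$. By Lemma \ref{lem:centralizer} and its proof,
\[
(\calO/\fP^2)^\gamma\simeq(\Z/2\Z)^3,\qquad(\calO/\fP^3)^\gamma\simeq(\Z/2\Z)^2\times\Z/4\Z.
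\]

Next let $B=(-1,21)_\Q$, with $\gamma^2=21$, and put $S=\Z[(1+\gamma)/2]$. The order $\calO=S\oplus Si$ has reduced discriminant $21$, so it is maximal. Conjugation by $\gamma$ sends $s+s'i$ to $s-s'i$. Hence $(\calO/2\calO)^\gamma\simeq(\Z/2\Z)^4$. Furthermore
\[
\calO(1+i)^3=\{s+s'i: s,s'\in2S,\ s\equiv s'\bmod4S\}.
\]
The class of $s+s'i$ modulo this ideal is fixed exactly when $s'\in2S$. The map $s+s'i\mapsto s-s'$ identifies the fixed subgroup with $S/4S\simeq(\Z/4\Z)^2$.

The last two groups, $\Z/4\Z$ and $\Z/2\Z\times\Z/4\Z$, are realized over $\Q$ in \S\ref{subsec:curves}. This will complete the proof of Theorem \ref{thm:main}.

\section{Proof of Theorem \ref{thm:Q}: torsion over \texorpdfstring{$\Q$}{Q}}\label{sec:Q}

By \cite[Theorem 1.3]{LSSV}, the group $A(\Q)_{\tors}$ is one of the eleven groups in Theorem \ref{thm:Q}, or one of $\Z/12\Z$, $(\Z/2\Z)^2\times\Z/4\Z$ and $(\Z/4\Z)^2$. Of the ten groups displayed in Theorem \ref{thm:Q}, all but $\Z/4\Z$, $\Z/2\Z\times\Z/4\Z$ and $\Z/2\Z\times\Z/6\Z$ occur infinitely often by \cite[Theorem 1.1]{LS}. So we have three groups to exclude and three to construct.

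\subsection{Eliminating three groups}
Proposition \ref{prop:odd} excludes $\Z/12\Z$. Suppose that $A(\Q)_{\tors}$ is $(\Z/2\Z)^2\times\Z/4\Z$ or $(\Z/4\Z)^2$. If $G\simeq D_1$, then $A$ is of $\GL_2$-type and has no rational point of order $4$ \cite[Theorem 1.4]{LSSV}. If $G\simeq D_3$ or $D_6$, then $\#A(\Q)[2]\le2$ \cite[Proposition 7.1.1(a)]{LSSV}. So Proposition \ref{prop:bound}(b) applies. By Lemma \ref{lem:ann} and its proof, $K=\Q(i)$, and $V_2A$ has a generator $x$ with $u_\sigma\in1+4\calO_2$ for all $\sigma$.

Let $\sigma$ lift the Frobenius at $3$. Then $\eps(\sigma)=-1$ and $\nrd(u_\sigma)=-3$. So $u_\sigma=1+4y$ with $\trd(y)$ odd. The element $\gamma=\gamma_\sigma$ has odd square $m$, and therefore $\gamma\equiv1\bmod\fP$. With $h$ as in \eqref{eq:action}, the trace $t=\trd(h)=4\trd(\gamma^{-1}y)$ thus has valuation exactly $2$.

Since $m\nrd(h)=3$, formula \eqref{eq:action} gives $\sigma+3\sigma^{-1}=t\gamma$ on $V_2A$. Hence $(\sigma+3\sigma^{-1})^2$ is the scalar $t^2m$, of valuation $4$. But $A$ has potentially good reduction at $3$, so the characteristic polynomial of $\sigma$ has integer coefficients and roots of absolute value $\sqrt3$ \cite[Theorem 3]{ST}. So $t^2m$ is an integer between $0$ and $12$, a contradiction.

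\subsection{Three rational curves}\label{subsec:curves}
Let $\calO$ be the order \eqref{eq:O6}. The element $\mu=3i+ij$ has square $-3$ and anticommutes with $j$, and $\omega=(-1+\mu)/2$ lies in $\calO$. Consider the following ideals $\fa$ and groups $G$ of automorphisms of $\calO$:
\[
\begin{array}{c|c|c|c}
&\fa&G&(\calO/\fa)^G\\\hline
\text{I}&\fP_2^3&\langle j,\mu\rangle\simeq D_2&\Z/2\Z\times\Z/4\Z\\
\text{II}&\fP_2\fP_3=\calO j&\langle\beta,i\rangle\simeq D_2&\Z/2\Z\times\Z/6\Z\\
\text{III}&\fP_2^3&\langle j,1-\omega\rangle\simeq D_6&\Z/4\Z
\end{array}
\]
We first check the last column. By Lemma \ref{lem:centralizer}, the subgroup of $\calO/\fP_2^3$ fixed by $j$ is $\Z/4\Z\oplus\F_2j$. The element $\mu$ acts trivially on it, while $\omega$ does not fix the class of $j$. In case II we have $\calO/\fa=\F_4\times\F_9$. Here $i$ acts trivially, and $\beta$ acts trivially on $\F_4$ and nontrivially on $\F_9$.

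Let $X/\Q$ be the moduli curve of triples $(A,\iota,P)$, where $\iota$ is an action of $\calO$ on an abelian surface $A$, and $P$ is a point with annihilator $\fa$. Put $\mathcal H=\{\tau\in B\otimes\R:\tau^2=-1\}$, a union of two half-planes. Right multiplication by $\tau$ is a complex structure on $(B\otimes\R)/\calO$. Thus $X(\C)$ is the set of pairs $(\tau,P)$, with $P$ a generator of $\fa^{-1}/\calO$, modulo
\[
(\tau,P)\sim(u^{-1}\tau u,Pu),\qquad u\in\calO^\times.
\]
A root of unity $u\ne1$ in $\calO$ has $0<\nrd(u-1)\le4$, so $u\not\equiv1\bmod\fa$. Therefore $X$ is a fine moduli space.

By strong approximation, $X(\C)$ has two components. They are distinguished by $\pm\nrd(\alpha P)$ modulo $4$ (modulo $3$ in case II), where $\alpha$ generates $\fa$ and the sign records the half-plane containing $\tau$. By the Weil pairing, they are defined over $\Q(i)$ (over $\Q(\sqrt{-3})$ in case II) and are conjugate. In particular $X$ is irreducible over $\Q$.

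The group $G$ acts over $\Q$ on $X$ and on its universal surface, by changing $\iota$. On complex points, $\gamma$ sends $(\tau,P)$ to $(\gamma\tau\gamma^{-1},\gamma P\gamma^{-1})$. The action is faithful. Indeed, an element fixing a very general point is represented by a unit $u$, necessarily a root of unity, with $uP=\pm P$; hence $u=\pm1$. Elements of negative norm exchange the two components. So $Z=X/G$ is geometrically connected, and the universal surface descends to an $\calO$-PQM surface $\calA$ over $\Q(Z)$.

The point $P$ is rational on $\calA$, and the Galois group of $\Q(Z)$ acts on $\calO$ through all of $G$. By Lemma \ref{lem:monodromy},
\[
\calA(\Q(Z))_{\tors}\simeq(\calO/\fa)^G.
\]
By Lemma \ref{lem:hilbert} with $d=1$, the next proposition completes the proofs of Theorems \ref{thm:main} and \ref{thm:Q}.

\begin{prop}
In each of the three cases, $Z\simeq\PP^1_\Q$.
\end{prop}

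\begin{proof}
The curve in case III is a quotient of the curve in case I, so we only treat cases I and II. Let $X_6$ be the Shimura curve of $\calO$, whose orbifold Euler characteristic is $-1/3$. The group $(\calO/\fa)^\times$ has order $48$ in case I and $24$ in case II. So a component of $X_\C$ has degree $12$ or $6$ over $X_6$, and genus $g=3$ or $g=2$ respectively.

The stabilizer in $G$ of a component is generated by $\lambda=\mu$ in case I and by $\lambda=i$ in case II. Conjugation by $\lambda$ is trivial on $\calO/\fa$; in case I this holds because $\mu=1+2\omega$ and $\calO/\fP_2$ is commutative. At the primes dividing $\fa$, the ideal $\fa$ is generated by $2j$ or $j$, which anticommutes with $\lambda$. Hence conjugation by $\lambda$ acts as $-1$ on $\fa^{-1}/\calO$. It follows that $\lambda$ fixes every point $(\tau,P)$ with $\tau\in\R\lambda$.

There are two such $\tau$. They are inequivalent under $\calO^\times$, since a unit anticommuting with $\lambda$ would be a non-central element of square $1$. Their stabilizers have order $6$ in case I and $4$ in case II. We thus find $16$ or $12$ fixed points of $\lambda$ on $X_\C$, that is, $2g+2$ on each component. By the Riemann--Hurwitz formula, $Z$ has genus $0$.

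It remains to find a divisor of odd degree on $Z$. In case I, apply the construction of \S\ref{subsec:tensor} to the point $(2,4)$ on $y^2=x^3+4x$, with $\gamma=j$. This gives a point of $X(\Q(i))$ whose conjugate is its image under $j\in G$. Its image in $Z$ is rational.

In case II, the map $X\to X_6\times\operatorname{Spec}\Q(\sqrt{-3})$ has degree $6$. On the target, $i$ acts trivially, and $\beta$ acts as the Atkin--Lehner involution $w_3$ together with conjugation. So $Z$ has a map of degree $3$ to the twist of $X_6$ by $w_3$ and $\Q(\sqrt{-3})$. The curve $X_6$ is the conic $x^2+y^2+3=0$, with $w_3(x,y)=(x,-y)$; see \cite{Kurihara,BFGR}. The twist is $x^2-3y^2+3=0$, which has the rational point $(0,1)$. Its preimage in $Z$ is a divisor of degree $3$.
\end{proof}

\end{document}
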